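\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title[The Cauchy integral with two averages dropped]{$L^p$ estimates for the Cauchy integral on Lipschitz curves with two averages dropped}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove sparse and $L^p$ estimates for the operators obtained by dropping two averages in a Calder\'on commutator of any order, or in the Cauchy integral on any Lipschitz curve. These operators have the quadratic modulation symmetry of the trilinear Hilbert transform, but their kernels are rough and not translation invariant. For the commutators of a real Lipschitz function the bound does not depend on the order. The proof starts from OpenAI's local estimate for the trilinear Hilbert transform, which applies to Gevrey kernels, and reaches rough kernels through a second order expansion and a Carleson estimate.
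\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}

For a real Lipschitz function $A$ consider
\begin{equation}\label{classical}
p.v.\int_{\R}F\left(\frac{A(x+t)-A(x)}{t}\right)f(x+t)\frac{dt}{t}.
\end{equation}
The choice $F(z)=(1+iz)^{-1}$ gives the Cauchy integral on the graph of $A$, and $F(z)=z^m$ gives the $m$-th Calder\'on commutator. The first commutator was bounded on $L^p$ by Calder\'on \cite{C1} and the higher ones by Coifman and Meyer \cite{CM}. Calder\'on \cite{C2} treated the Cauchy integral for small Lipschitz constants. Coifman, McIntosh and Meyer \cite{CMM} removed this restriction by showing that the norms of the commutators grow polynomially in $m$, and Coifman, David and Meyer \cite{CDM} allowed any smooth $F$. Recently Hern\'andez, Mateu and Prat \cite{HMP} showed that the $L^2$ norms of the commutators stay bounded in $m$ when $\|A'\|_\infty\le1$.

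\subsection{Motivation}

The difference quotient in \eqref{classical} is the mean of $A'(x+\alpha t)$ over $0\le\alpha\le1$. To drop this average means to fix $\alpha$. Doing so in the first commutator leads to the bilinear Hilbert transform, which was bounded by Lacey and Thiele \cite{LT1,LT2}. Dropping both averages in the second commutator leads to the trilinear Hilbert transform.

Palsson \cite{P} estimated the second commutator with one average dropped. With Wu's work on water waves \cite{W} in mind, he proposed to study commutators of all orders with one average dropped, with polynomial control in the order, and then the corresponding version of \eqref{classical}.

Here we drop two averages. Fixing them at $\frac13$ and $\frac23$ and replacing $t$ by $3t$ leads to
\begin{equation}\label{model}
p.v.\int_{\R}F\left(\frac{A(x+3t)-A(x)}{3t}\right)f_1(x+t)f_2(x+2t)f_3(x+3t)\frac{dt}{t}.
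\end{equation}
The associated quadrilinear form is invariant under quadratic modulations, since
$$x^2-3(x+t)^2+3(x+2t)^2-(x+3t)^2=0 .$$
For this reason the wave packet methods of \cite{P,M} do not apply to it.

\subsection{Known estimates}

For $F=1$ the operator \eqref{model} is the trilinear Hilbert transform. OpenAI \cite{O} proved that it maps $L^3\times L^3\times L^3$ to $L^1$. From the local estimate in that paper Hu \cite{H} deduced sparse bounds, and with them the range $2<p_1,p_2,p_3<\infty$, $\frac23<r<2$. For bilinear operators with variable kernels there is the modulation invariant $T(1)$ theorem of B\'enyi, Demeter, Nahmod, Thiele, Torres and Villarroya \cite{BDNTTV}. We know of no trilinear counterpart, and of no estimate for \eqref{model} with general Lipschitz $A$, even for $F(z)=z$.

\subsection{Result}

We allow several difference quotients, each taken between any two of the four points. For $0\le i<j\le3$ put
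$$\Delta_{ij}Z(x,t)=\frac{Z(x+jt)-Z(x+it)}{(j-i)t}.$$
For each scalar function $Z$ that occurs we fix one such pair and write $\Delta Z$. On vector valued functions $\Delta$ acts componentwise, and different components may use different pairs.

Let $\Omega\subseteq[-1,1]^d$ be compact and convex, and let $A:\R\to\R^d$ be a Lipschitz map for which $\Delta A$ takes values in $\Omega$. Let $F$ be $C^2$ near $\Omega$ and set
$$\|F\|=\sum_{|\alpha|\le2}\sup_\Omega|\partial^\alpha F| .$$
Let $n\ge0$ and let $B_1,\dots,B_n$ be primitives of locally integrable functions $b_1,\dots,b_n$. For $0<\epsilon<1$ define
\begin{equation}\label{operator}
T_\epsilon(x)=\int_{\epsilon<|t|<1/\epsilon}F(\Delta A(x,t))\prod_{k=1}^n\Delta B_k(x,t)\prod_{j=1}^3f_j(x+jt)\,\frac{dt}{t}.
\end{equation}

\begin{theorem}\label{main}
Let $1<s_1,\dots,s_n\le\infty$ and $2<p_1,p_2,p_3\le\infty$, and assume
$$\frac1r:=\sum_{k=1}^n\frac1{s_k}+\sum_{j=1}^3\frac1{p_j}>\frac12 .$$
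Then
$$\|T_\epsilon\|_r\le C\,\|F\|\prod_{k=1}^n\|b_k\|_{s_k}\prod_{j=1}^3\|f_j\|_{p_j},$$
where $C$ depends only on $n$ and the exponents. If some of the $s_k$ equal $1$, the same holds with $L^{r,\infty}$ on the left.
\end{theorem}

Thus \eqref{model} is bounded for every Lipschitz $A$ and every $F\in C^2$. Three cases deserve mention.
\begin{itemize}
\item Let $z:\R\to\mathbb{C}$ be a chord-arc curve parametrized by arclength. Taking $F$ smooth and equal to $1/\zeta$ on a suitable annulus bounds the trilinear Cauchy integral
$$p.v.\int_{\R}\frac{f_1(x+t)f_2(x+2t)f_3(x+3t)}{z(x+3t)-z(x)}\,dt .$$
\item Taking $\Omega$ to be a polydisc and $F$ the product of the complex coordinates gives the commutator with $m$ different bounded complex symbols and two dropped averages. Its norm is $O(m^2)$.
\item Taking $F=1$ and $n=1$ gives the quadrilinear Hilbert transform averaged in one slope. This is the analogue of the operator in \cite{P} one order higher, and we obtain all $\frac25<r<2$.
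\end{itemize}
For a single real symbol the dependence on the order disappears.

\begin{theorem}\label{uniform}
Let $A$ be real valued with $\|A'\|_\infty\le1$, let $n=0$ and $F(z)=z^m$. Then for $p_1,p_2,p_3,r$ as in Theorem \ref{main},
$$\|T_\epsilon\|_r\le C\prod_{j=1}^3\|f_j\|_{p_j}$$
with $C$ independent of $m$, $A$ and $\epsilon$.
\end{theorem}

The example $A(x)=x$ shows that no decay in $m$ is possible. Both theorems follow from the sparse bound \eqref{sparse}. In Section \ref{discrete} we also show that the principal value exists in the sense of forms.

The local estimate of \cite{O} is used as a black box, and we inherit its restrictions. The four points must form an arithmetic progression and the $p_j$ must exceed $2$. We do not prove a $T(1)$ theorem for general standard kernels, and we prove nothing when three averages are dropped.

\subsection{Approach}

The local estimate controls sums of bumps whose integrals vanish along the four families of lines $x+jt=\text{const}$. It requires Gevrey regularity. The kernel of \eqref{model} is only Lipschitz away from $t=0$, so its Fourier expansion in such bumps converges far too slowly.

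Instead we expand $F$ around the slope of $A$ on each dyadic interval. We use a resolution of $1/t$ whose pieces keep their cancellation after division by $t$. The constant term is then covered by the local estimate. In the linear term the rough factor depends on only one of the points $x+jt$ and multiplies a bump that still has all four cancellations. Randomizing the local estimate gives a Carleson condition that controls such terms. The quadratic remainder converges absolutely. No testing condition has to be verified, and the boundedness of \eqref{classical} is not used.

Measuring the distance from $A$ to its chords follows Jones' approach to the Cauchy integral \cite{J}. Our bumps modify a construction in \cite{O,H}. The use of monotone functions in Section \ref{order} is in the spirit of the rising sun arguments for \eqref{classical}, see \cite{Mu}.

\section{Notation}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $n$ and the exponents. For an interval $I$, the concentric interval of length $c|I|$ is $cI$. We set $I^*=9I$, $R=2^8$ and $\eta=1/(2R)$. Further
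$$\av{f}{q,I}=\Big(\frac1{|I|}\int_I|f|^q\Big)^{1/q},\qquad M_qf(x)=\sup_{I\ni x}\av{f}{q,I},\qquad M=M_1 .$$
Recall that $|\{Mf>\lambda\}|\le2\|f\|_1/\lambda$.

For $\theta\in\{0,\frac13,\frac23\}$ let $\D^\theta$ be the lattice of intervals $2^k([0,1)+l+(-1)^k\theta)$ with $k,l\in\mathbb Z$, and let $\D=\D^0$. Given a point and a length $2^k$, one of the three lattices has an interval $K$ of that length which contains the point at distance at least $|K|/3$ from its endpoints.

A family of intervals is sparse if its members $I$ contain pairwise disjoint sets $E_I$ with $|E_I|\ge\eta|I|$. Fix $q>2$ and put
$$\mathcal S=\sup\ \sum_I|I|\prod_{k=1}^n\av{b_k}{1,I}\prod_{j=0}^3\av{f_j}{q,I},$$
where the supremum is over finite sparse families. Here $f_0,\dots,f_3\in L^q_{loc}$. We abbreviate
$$G(x,t)=\prod_{j=0}^3f_j(x+jt),\qquad \langle w,G\rangle=\iint w\,G\,dx\,dt .$$
Apply Cauchy--Schwarz to the two pairs $f_0f_1$ and $f_2f_3$. This gives the single scale estimate
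\begin{equation}\label{single}
\iint_{\{x+jt\in I^*,\ 0\le j\le3\}}|G|\,dx\,dt\lesssim|I|^2\prod_{j=0}^3\av{f_j}{2,I^*}.
\end{equation}

\section{Kernel}

Let $L=n+2$. Choose an even function $\omega_0$ in the Gevrey class of order $2$ that is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$. Let $\omega$ be a multiple of $\omega_0$ with integral $1$, and let $\varphi(v)=cv^{3L+3}\omega_0(v)$. Define
$$U(u,v)=\prod_{j=0}^3(\partial_v-j\partial_u)^{L+1}\big[\omega(u)\varphi(v)\big].$$
Along a line $u+jv=y$, the operator $\partial_v-j\partial_u$ is differentiation in $v$. Integration by parts therefore gives
\begin{equation}\label{moments}
\int_\R v^kU(y-jv,v)\,dv=0\qquad(y\in\R,\ 0\le j\le3,\ 0\le k\le L).
\end{equation}
The function
$$\psi(v):=\int_\R v^LU(u,v)\,du=v^L\varphi^{(4L+4)}(v)$$
is odd and supported in $\frac12\le|v|\le1$. Also $\int_0^\infty\psi=(-1)^{L+1}L!\,(3L+3)!\,c$. We choose $c$ so that this equals $1$.

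For $I\in\D$ write $v=t/|I|$ and define
$$U_I(x,t)=\int_I\int_{|I|/2}^{|I|}\Big(\frac{|I|}s\Big)^LU\Big(\frac{x-y}s,\frac ts\Big)\frac{ds\,dy}{s^3},$$
$$W_I=v^LU_I,\qquad V_I=v^{L-1}U_I .$$

\begin{lemma}\label{kernel}
On the support of $U_I$ we have $|v|\le1$ and $x+jt\in I^*$ for $0\le j\le3$, and $|U_I|\lesssim|I|^{-1}$. Both $w=W_I$ and $w=V_I$ satisfy
$$\int_\R w(y-jt,t)\,dt=0,\qquad|\partial^\alpha w|\le C^{|\alpha|+1}(|\alpha|!)^2|I|^{-1-|\alpha|}$$
for all $y$, $j$ and $\alpha$, with $C$ depending only on $n$. Finally, if $\chi(u)=\int_u^\infty\psi$, then
\begin{equation}\label{resolution}
\sum_{2^{-N}\le|I|\le2^N}W_I(x,t)=\frac{\chi(2^{-N}|t|)-\chi(2^{N+1}|t|)}{t}.
\end{equation}
\end{lemma}

\begin{proof}
The support and size statements follow from those of $U$, and the vanishing integrals follow from \eqref{moments}. Compactly supported Gevrey functions are stable under products, derivatives and multiplication by polynomials. This gives the derivative bounds. Summing over the intervals of length $\ell$ gives
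$$\int_{\ell/2}^\ell\psi\Big(\frac ts\Big)\frac{ds}{s^2}=\frac{\chi(|t|/\ell)-\chi(2|t|/\ell)}t,$$
and the sum over $\ell$ telescopes.
\end{proof}

\section{Discretization}\label{discretization}

By linearity we may assume that the $b_k$ are real. Write $Z=(A,B_1,\dots,B_n)$ and $\Phi(z,w)=F(z)w_1\cdots w_n$, and set
\begin{equation}\label{piece}
\Lambda_I=\langle\Phi(\Delta Z)W_I,G\rangle .
\end{equation}
Assume that one of $f_0,\dots,f_3$ has compact support, and choose $N$ with $2^{-N-1}<\epsilon\le2^{-N}$. Since $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$, formula \eqref{resolution} gives
\begin{equation}\label{split}
\int_\R T_\epsilon f_0=\sum_{2^{-N}\le|I|\le2^N}\Lambda_I+\langle\Phi(\Delta Z)e_\epsilon,G\rangle .
\end{equation}
Only finitely many terms of the sum are nonzero. The function $e_\epsilon(t)$ is odd, satisfies $|e_\epsilon(t)|\lesssim1/|t|$, and is supported in the two annuli $\ell/4\le|t|\le\ell$ with $\ell=2^{-N}$ and $\ell=2^{N+1}$.

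If $x\in I$, $|I|=\ell$ and $\ell/4\le|t|\le\ell$, then $|\Delta B_k(x,t)|\lesssim\av{b_k}{1,I^*}$. The family $\{I^*:|I|=\ell\}$ is sparse. So \eqref{single} yields
\begin{equation}\label{error}
|\langle\Phi(\Delta Z)e_\epsilon,G\rangle|\lesssim\|F(\Delta A)\|_\infty\,\mathcal S .
\end{equation}

\section{Discrete Operator}\label{discrete}

The following theorem is proved in Section \ref{proofdiscrete}.

\begin{theorem}\label{discretethm}
In the setting of Theorem \ref{main}, $\sum_{I\in\D}|\Lambda_I|\lesssim\|F\|\,\mathcal S$.
\end{theorem}

Together with \eqref{split} and \eqref{error} it gives, for every $q>2$,
\begin{equation}\label{sparse}
\Big|\int_\R T_\epsilon f_0\Big|\lesssim\|F\|\,\mathcal S .
\end{equation}
The passage from sparse bounds to $L^p$ bounds is standard, see for instance \cite{CDO}. We include an argument that covers all our exponents at once.

\begin{proof}[Proof of Theorem \ref{main}]
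Normalize $\|F\|=1$. Choose $q$ and $p$ with $2<q<\min_jp_j$ and $\max(1,r)<p<q'$. Put
$$m=\prod_{k=1}^nMb_k\prod_{j=1}^3M_qf_j .$$
By H\"older's inequality and the maximal theorem it suffices to bound $T_\epsilon$ by $m$ in $L^r$ and in $L^{r,\infty}$. Let $T_\epsilon^*$ and $m^*$ be the decreasing rearrangements.

Fix $\tau>0$ and $\lambda<T_\epsilon^*(\tau)$, and take a bounded set $E\subseteq\{|T_\epsilon|>\lambda\}$ of measure $\tau$. With $c=\eta/8$ let
$$O=\{m>m^*(c\tau)\},\qquad E'=E\setminus\{M1_O>\eta/2\}.$$
Then $|O|\le c\tau$ and $|E'|\ge\tau/2$. Choose $f_0$ with $|f_0|=1_{E'}$ and $T_\epsilon f_0\ge0$. If an interval $I$ of a sparse family meets $E'$, then $|E_I\setminus O|\ge\eta|I|/2$. Since $p'>q$, the bound \eqref{sparse} gives
$$\lambda\tau\lesssim\int_{\R\setminus O}m\,M_qf_0\lesssim\tau^{1/p'}\Big(\tau\sum_{k\ge0}2^km^*(2^kc\tau)^p\Big)^{1/p}.$$
As $r<p$, it follows that
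$$T_\epsilon^*(\tau)^r\lesssim\sum_{k\ge0}2^{kr/p}\,m^*(2^kc\tau)^r .$$
The series $\sum_k2^{k(r/p-1)}$ converges. Integrating in $\tau$ proves the strong estimate. Multiplying by $\tau$ and taking the supremum proves the weak one.
\end{proof}

If the $b_k$ are bounded and the $f_j$ are bounded with compact support, then $\int T_\epsilon f_0$ converges as $\epsilon\to0$. Indeed $\mathcal S<\infty$ for $q<4$, so $\sum_I\Lambda_I$ converges absolutely. The function $t\mapsto\int\Phi(\Delta Z)G\,dx$ has compact support and has a limit at $t=0$, by Lebesgue's differentiation theorem. Since $e_\epsilon$ is odd, the last term in \eqref{split} tends to zero.

\section{Trees}

\begin{definition}
A tree with top $J$ is a finite collection $\T$ of intervals from one lattice such that $J\in\T$, every $I\in\T$ is contained in $J$, and every lattice interval between $I$ and $J$ belongs to $\T$. A tree in $\D$ is normalized for $f$ if $\av{f_j}{q,RI}\le1$ for all $I\in\T$ and all $j$. It is normalized for $Z$ if $\av{Z_\nu'}{1,RI}\le1$ for all $I\in\T$ and all components $Z_\nu$.
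\end{definition}

\begin{lemma}\label{stopping}
Let $h_1,\dots,h_l$ be locally integrable. Every finite subset of $\D$ can be covered by finitely many trees such that
$$\av{h_i}{1,RI}\le4lR\,\av{h_i}{1,RJ}$$
whenever $I$ belongs to the tree with top $J$, and such that the intervals $RJ$ form a sparse family.
\end{lemma}

\begin{proof}
Consider only intervals that are at least as long as the shortest given one. The first tops are the maximal given intervals. Given a top $J$, the next tops are the maximal $I\subseteq J$ that violate the inequality for some $i$. The tree with top $J$ consists of the subintervals of $J$ not contained in one of them. The weak type bound for $M(h_i1_{RJ})$ shows that the next tops cover at most half of $J$. The remaining part of $J$ serves as $E_{RJ}$.
\end{proof}

We can now state the estimate that we take from the literature. It originates in \cite[Proposition 2.3 and Lemma 2.4]{O} and appears in this form in \cite[Proposition 2.5]{H}. It is stated there for all $q>2$ close to $2$, and larger $q$ follow by H\"older's inequality.

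\begin{theorem}[OpenAI, Hu]\label{local}
Let $q>2$, $c_0>0$ and $C_0\ge1$. Let $\T$ be a tree with top $J$ in one of the lattices $\D^\theta$, and assume $\av{f_j}{q,K}\le1$ for all $K\in\T$ and $0\le j\le3$. For each $K\in\T$ let $w_K\in C_c^\infty(\R^2)$ satisfy the following conditions.
\begin{itemize}
\item On the support of $w_K$, each point $x+jt$, $0\le j\le3$, lies in $K$ at distance at least $c_0|K|$ from its endpoints.
\item $\int w_K(y-jt,t)\,dt=0$ for all $y\in\R$ and $0\le j\le3$.
\item $|\partial^\alpha w_K|\le|K|^{-|\alpha|}(C_0(|\alpha|+2))^{C_0(|\alpha|+2)}$ for all $\alpha$.
\end{itemize}
Then
$$\sum_{K\in\T}|K|^{-1}|\langle w_K,G\rangle|\le C(q,c_0,C_0)\,|J| .$$
\end{theorem}

\section{Proof of Discrete Operator Theorem}\label{proofdiscrete}

Two quantities are attached to each $I\in\D$. For a scalar function $Z$, let $\ell_I$ be the affine function that agrees with $Z$ at the endpoints of $I^*$, and put
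$$\rho_{Z,I}=\frac{Z-\ell_I}{|I|},\qquad\beta_Z(I)=\sup_{I^*}|\rho_{Z,I}| .$$
For $0\le j\le3$ put
$$S_{j,I}(y)=\int_\R V_I(y-jt,t)\prod_{i\ne j}f_i(y+(i-j)t)\,dt,\qquad N_j(I)=\frac1{|I|}\int_\R|f_jS_{j,I}| .$$
The function $S_{j,I}$ is supported in $I^*$. For every bounded function $g$,
\begin{equation}\label{onepoint}
|\langle g(x+jt)V_I,G\rangle|=\Big|\int_\R gf_jS_{j,I}\Big|\le|I|\,N_j(I)\sup_{I^*}|g| .
\end{equation}
No smoothness of $g$ is needed here. The next three lemmas are proved in Sections \ref{sizesec}, \ref{energysec} and \ref{betasec}. In each of them $\T\subset\D$ is a tree with top $J$.

\begin{lemma}\label{size}
If $\T$ is normalized for $f$, then
$$\sum_{I\in\T}\big(|\langle W_I,G\rangle|+|\langle V_I,G\rangle|\big)\lesssim|J| .$$
\end{lemma}

\begin{lemma}\label{energy}
If $\T$ is normalized for $f$, then $\sum_{I\in\T}N_j(I)^2|I|\lesssim|J|$ for $0\le j\le3$.
\end{lemma}

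\begin{lemma}\label{beta}
If $\T$ is normalized for the scalar function $Z$, then $\sum_{I\in\T}\beta_Z(I)^2|I|\lesssim|J|$.
\end{lemma}

They combine to give the estimate on a single tree.

\begin{proposition}\label{tree}
Let $Z$ have finitely many real, locally absolutely continuous components $Z_\nu$. Suppose that $\Delta Z$ takes values in a closed convex set $\Gamma$, that $\Phi$ is $C^2$ on $\Gamma$, and that
$$|\partial^\alpha\Phi(z)|\le c_\alpha(1+\max_\nu|z_\nu|)^n\qquad(z\in\Gamma,\ |\alpha|\le2).$$
If $\T$ is normalized for $f$ and for $Z$, then the terms \eqref{piece} satisfy
$$\sum_{I\in\T}|\Lambda_I|\lesssim|J|\sum_{|\alpha|\le2}c_\alpha .$$
The implicit constant does not depend on the number of components.
\end{proposition}

\begin{proof}
Write $c_0$, $c_\nu$, $c_{\nu\mu}$ for the constants belonging to $\Phi$, $\partial_\nu\Phi$, $\partial_\nu\partial_\mu\Phi$. Let $(i_\nu,j_\nu)$ be the pair used for $Z_\nu$, and abbreviate $\rho_\nu=\rho_{Z_\nu,I}$ and $\beta_\nu=\beta_{Z_\nu}$.

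Fix $I\in\T$ and let $P$ be the mean of $Z'$ over $I^*$. Letting $t\to0$ in $\Delta Z$ shows that $Z'\in\Gamma$ almost everywhere, so $P\in\Gamma$. By normalization $|P_\nu|\lesssim1$. On the support of $U_I$, with $v=t/|I|\neq0$, we have $|\Delta Z_\nu|\lesssim|v|^{-1}$ and
\begin{equation}\label{fluct}
\Delta Z_\nu-P_\nu=\frac{\rho_\nu(x+j_\nu t)-\rho_\nu(x+i_\nu t)}{(j_\nu-i_\nu)\,v}.
\end{equation}
Since $W_I=vV_I$, Taylor's formula at $P$ gives
$$\Phi(\Delta Z)W_I=\Phi(P)W_I+\sum_\nu\frac{\partial_\nu\Phi(P)}{j_\nu-i_\nu}\big(\rho_\nu(x+j_\nu t)-\rho_\nu(x+i_\nu t)\big)V_I+E .$$
All coordinates are $O(|v|^{-1})$ on the segment from $P$ to $\Delta Z$. Using \eqref{fluct}, $W_I=v^LU_I$ and $L=n+2$ we obtain
$$|E|\lesssim\sum_{\nu,\mu}c_{\nu\mu}|v|^{-n}\,\frac{\beta_\nu(I)\beta_\mu(I)}{v^2}\,|v|^L|U_I|=|U_I|\sum_{\nu,\mu}c_{\nu\mu}\beta_\nu(I)\beta_\mu(I).$$
Now apply \eqref{onepoint} to the linear terms and \eqref{single} to $E$. This gives
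\begin{multline*}
|\Lambda_I|\lesssim c_0|\langle W_I,G\rangle|+|I|\sum_\nu c_\nu\beta_\nu(I)\big(N_{i_\nu}(I)+N_{j_\nu}(I)\big)\\
+|I|\sum_{\nu,\mu}c_{\nu\mu}\beta_\nu(I)\beta_\mu(I).
\end{multline*}
Sum over $I\in\T$. Lemma \ref{size} bounds the first term. Cauchy--Schwarz with Lemmas \ref{energy} and \ref{beta} bounds the other two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{discretethm}]
It suffices to bound finite sums. Apply Lemma \ref{stopping} to the functions $b_k$ and $|f_j|^q$, and consider a resulting tree with top $J$. If one of these functions vanishes almost everywhere on $RJ$, then all $\Lambda_I$ in the tree vanish.

Otherwise divide $b_k$ by a constant multiple of $\av{b_k}{1,RJ}$ and $f_j$ by a constant multiple of $\av{f_j}{q,RJ}$. The tree becomes normalized for $f$. It also becomes normalized for $Z$, because $A'\in\Omega\subseteq[-1,1]^d$ almost everywhere. Proposition \ref{tree} applies with $\Gamma=\Omega\times\R^n$ and $\sum_\alpha c_\alpha\lesssim\|F\|$. Hence the tree contributes at most a constant times
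$$\|F\|\,|J|\prod_{k=1}^n\av{b_k}{1,RJ}\prod_{j=0}^3\av{f_j}{q,RJ}.$$
The intervals $RJ$ form a sparse family, so the sum over the trees is $O(\|F\|\mathcal S)$.
\end{proof}

\section{Size estimates}\label{sizesec}

\begin{proof}[Proof of Lemma \ref{size}]
For $I\in\T$ choose an interval $K(I)$ of length $64|I|$ in one of the three lattices, such that the center of $I$ lies in $K(I)$ at distance at least $|K(I)|/3$ from its endpoints. Then $I^*$ lies in $K(I)$ at distance at least $|K(I)|/4$ from the endpoints. By Lemma \ref{kernel}, the functions $|K(I)|W_I$ and $|K(I)|V_I$ satisfy the conditions of Theorem \ref{local} on $K(I)$, with $c_0=\frac14$ and $C_0$ depending only on $n$.

A given interval equals $K(I)$ for at most $64$ intervals $I$. So we may split $\T$ into $O(1)$ classes, on each of which $I\mapsto K(I)$ is injective and takes values in a single lattice.

Fix a class. The intervals $K(I)$ and their ancestors of length at most $64|J|$ form at most two trees, with tops of length $64|J|$. Let $K$ be such an ancestor of $K(I)$, and let $I'\in\T$ be the ancestor of $I$ with $|K|=64|I'|$. Both $K$ and $I'$ contain $I$, so $K\subseteq RI'$ and $\av{f_j}{q,K}^q\le4$. Theorem \ref{local}, with zero kernels on the unused intervals, completes the proof.
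\end{proof}

\section{Energy estimates}\label{energysec}

\begin{proof}[Proof of Lemma \ref{energy}]
For $J'\in\T$ let $\T'$ be the tree of those $I\in\T$ that are contained in $J'$. It is normalized for $f$, and remains so if $f_j$ is multiplied by a measurable function of modulus one. Given signs $\varepsilon_I$, choose this multiplier so that it turns $f_j\sum\varepsilon_IS_{j,I}$ into its absolute value. Since $\langle V_I,G\rangle=\int f_jS_{j,I}$, Lemma \ref{size} gives
$$\int_\R\Big|\sum_{I\in\T'}\varepsilon_If_jS_{j,I}\Big|\lesssim|J'| .$$
Averaging over the signs and using Khintchine's inequality we get
$$\Big\|\Big(\sum_{I\in\T'}|f_jS_{j,I}|^2\Big)^{1/2}\Big\|_1\lesssim|J'| .$$
On $I$ we have $N_j(I)\le9M(f_jS_{j,I})$. The maximal operator is of weak type $(1,1)$ on $\ell^2$-valued functions \cite{FS}. Therefore there is a constant $C_1\lesssim1$ such that for every $J'\in\T$
\begin{equation}\label{weak}
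\Big|\Big\{\sum_{I\in\T'}N_j(I)^21_I>C_1\Big\}\Big|\le\frac{|J'|}2 .
\end{equation}

The John--Nirenberg argument upgrades this. Put $X(J')=\sum_{I\in\T'}N_j(I)^2|I|$. Let $Q$ run over the maximal intervals of $\T'$ with
$$\sum_{Q\subseteq I\subseteq J'}N_j(I)^2>C_1 .$$
By \eqref{weak} they have total length at most $|J'|/2$. The sum of $N_j(I)^21_I$ over the $I\in\T'$ that lie in no $Q$ is pointwise at most $C_1$. Hence
$$X(J')\le C_1|J'|+\sum_QX(Q).$$
Induction on the depth of the tree gives $X(J')\le2C_1|J'|$.
\end{proof}

\section{Estimates for the beta numbers}\label{betasec}

For Lipschitz functions Lemma \ref{beta} is due to Dorronsoro \cite{D} and Jones \cite{J}. We need it under a bound on averages only, so we give the proof.

\begin{proof}[Proof of Lemma \ref{beta}]
Note that $\beta_Z(I)$ is a seminorm in $Z$. It is bounded by a constant times each of
$$|I|^{-1}\sup_{I^*}|Z|,\qquad\av{Z'}{1,I^*},\qquad|I|\sup_{I^*}|Z''| .$$
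We first show that if $Y'=g\in L^2$, then
\begin{equation}\label{dorronsoro}
\sum_{I\in\D}\beta_Y(I)^2|I|\lesssim\|g\|_2^2 .
\end{equation}
Let $g_k$ be the part of $g$ with frequencies $2^k\le|\xi|<2^{k+1}$, and let $Y_k\in L^2$ be its primitive. If $u\in L^2$ has frequencies in this range, then
$$\sum_{|I|=\ell}\sup_{I^*}|u|^2\lesssim\ell^{-1}\|u\|_2^2+\|u\|_2\|u'\|_2\lesssim(\ell^{-1}+2^k)\|u\|_2^2 .$$
Use this with $u=g_k'$ when $2^k\ell\le1$ and with $u=Y_k$ otherwise. We obtain
$$\Big(\sum_{|I|=\ell}\beta_{Y_k}(I)^2|I|\Big)^{1/2}\lesssim\min\big(2^k\ell,(2^k\ell)^{-1/2}\big)\|g_k\|_2 .$$
The triangle inequality in $k$ and Young's inequality give \eqref{dorronsoro}.

Now make the dyadic Calder\'on--Zygmund decomposition of $h=Z'1_{RJ}$ at height $R$. Since $\|h\|_1\le R|J|$, the selected intervals $Q$ satisfy $\sum|Q|\le|J|$. The good part $g$ satisfies $\|g\|_2^2\lesssim|J|$ and is handled by \eqref{dorronsoro}. The bad part has a primitive $Y$ that vanishes outside the intervals $Q$ and is $O(|Q|)$ on $Q$.

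Suppose that $I\in\T$ and that $Q$ meets $I^*$. We claim that $|Q|<|I|$. Otherwise $|I|\le|Q|\le|J|$, and the ancestor $I'$ of $I$ of length $|Q|$ belongs to $\T$. Then $Q\subseteq RI'$, so $\av{h}{1,Q}\le R$, contradicting the selection of $Q$. It follows that
$$\sum_{I\in\T}\beta_Y(I)^2|I|\lesssim\sum_Q\ \sum_{\substack{|I|>|Q|\\ I^*\cap Q\ne\emptyset}}\frac{|Q|^2}{|I|}\lesssim\sum_Q|Q|\le|J| .\qedhere$$
\end{proof}

\section{Estimates independent of the order}\label{order}

In this section $n=0$, so $L=2$. We deduce Theorem \ref{uniform} from an estimate for monotone functions in which no Lipschitz bound is assumed.

\begin{theorem}\label{monotone}
Let $A:\R\to\R$ be locally absolutely continuous and nondecreasing. Let $F\in C^2([0,\infty))$ vanish on $[1,\infty)$. Then
$$\sum_{I\in\D}|\langle F(\Delta A)W_I,G\rangle|\lesssim\|F\|_{C^2}\,\mathcal S .$$
\end{theorem}

Put $h=A'\ge0$ and call $I\in\D$ high if $\av{h}{1,RI}>32$. Let $\delta(I)$ be the supremum of $|H|/|I|$ over the intervals $H\subseteq I^*$ with $\av{h}{1,H}\le1$. If there are none, let $\delta(I)=0$.

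\begin{lemma}\label{drop}
For every $J\in\D$ we have $\sum\delta(I)^2|I|\lesssim|J|$, where the sum is over the high intervals $I\subseteq J$.
\end{lemma}

\begin{proof}
Write $h_K=\av{h}{1,K}$. Let $I$ be high with $\delta(I)>0$. Choose $K\supseteq RI$ of length $4R|I|$ in one of the three lattices, so that $h_K>8$. Take $H$ as in the definition of $\delta(I)$ with $|H|\ge\delta(I)|I|/2$. It contains an interval $H'$ from the lattice of $K$ with $|H'|\ge|H|/4$, and so $h_{H'}\le4$.

If $|H'|=2^{-l}|K|$, we say that $K$ drops at depth $l$. Then $l\ge1$ and $\delta(I)\lesssim2^{-l}$. Each $K$ arises from $O(1)$ intervals $I$, and all the $K$ lie in $O(1)$ lattice intervals $K_0$ of length $4R|J|$. It therefore suffices to show that the $K\subseteq K_0$ that drop at depth $l$ have total length $O(l2^l|K_0|)$.

For $e(u)=(1+u)^{-1}$ and $u,w\ge0$ we have
$$e(u)-e(w)-e'(w)(u-w)=\frac{(u-w)^2}{(1+u)(1+w)^2}.$$
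This is nonnegative, and at least $\frac1{30}$ when $u\le4$ and $w\ge8$. Take $w=h_K$, and sum over the descendants $H'$ of $K$ at depth $l$ with $u=h_{H'}$ and weights $|H'|$. The linear terms cancel. Thus
$$\sum_{H'}|H'|e(h_{H'})-|K|e(h_K)$$
is always nonnegative, and is at least $2^{-l}|K|/30$ if $K$ drops at depth $l$. Summed over the generations of $K\subseteq K_0$, these differences telescope. Since $0\le e\le1$, their sum is at most $l|K_0|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monotone}]
Assume $\|F\|_{C^2}=1$ and let $\Lambda_I$ denote the terms of the sum. By Lemma \ref{stopping} it suffices to prove $\sum_{I\in\T}|\Lambda_I|\lesssim|J|$ for a tree $\T$ with top $J$ that is normalized for $f$. Put $\lambda=128R$.

Select the maximal intervals $J'\in\T$ that are not high. Call the maximal $I\in\T$ with $I\subseteq J'$ and $\av{h}{1,RI}>\lambda$ the exits of $J'$. By the weak type bound for $M(h1_{RJ'})$ they cover at most half of $J'$. Let $\T(J')$ consist of the intervals of $\T$ that lie in $J'$ but in no exit. Repeat the selection inside each exit. The selected intervals satisfy $\sum|J'|\le2|J|$.

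Each $\T(J')$ is a tree normalized for $f$ and for $Z=A/\lambda$. Proposition \ref{tree}, with $\Gamma=[0,\infty)$ and $\Phi(z)=F(\lambda z)$, shows that it contributes $O(|J'|)$.

Every remaining $I\in\T$ is high. Suppose that $F(\Delta A)W_I$ is nonzero at $(x,t)$. Then $\Delta A(x,t)\le1$, and $\Delta A(x,t)$ is the mean of $h$ over a subinterval of $I^*$ of length at least $|t|$. So $|v|\le\delta(I)$, and therefore $|W_I|\le\delta(I)^2|U_I|$ at that point. By \eqref{single}, $|\Lambda_I|\lesssim\delta(I)^2|I|$. Lemma \ref{drop} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
For $m<4$ use Theorem \ref{main}, so let $m\ge4$. Choose a smooth function $\kappa$ that vanishes for $z\le-\frac12$ and satisfies $\kappa(z)+\kappa(-z)=1$. Define
$$g(u)=\kappa(1-u/m)\,(1-u/m)^m\qquad(u\ge0).$$
For $|z|\le1$ we have
$$z^m=g(m(1-z))+(-1)^mg(m(1+z)).$$

For $u\le m$ we have $(1-u/m)^{m-2}\le e^{-u/2}$. For $m\le u\le3m/2$ we have $|1-u/m|^{m-2}\le2^{2-m}$, and $g$ vanishes for larger $u$. Hence $g$, $g'$ and $g''$ are $O(e^{-u/4})$ uniformly in $m$. A smooth dyadic partition of unity then gives
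$$g(u)=\sum_{k\ge0}F_k(2^{-k}u),$$
where $F_k$ vanishes on $[1,\infty)$ and $\sum_k\|F_k\|_{C^2}\lesssim1$.

The functions $2^{-k}m(x\mp A(x))$ are nondecreasing, and their difference quotients are $2^{-k}m(1\mp\Delta A)$. Applying Theorem \ref{monotone} to them and summing in $k$ yields
$$\sum_{I\in\D}|\langle(\Delta A)^mW_I,G\rangle|\lesssim\mathcal S .$$
Since $|\Delta A|^m\le1$, \eqref{split} and \eqref{error} give \eqref{sparse} with $1$ in place of $\|F\|$. The argument of Section \ref{discrete} then applies unchanged.
\end{proof}

\section{The Water Wave Problem and Layer Potentials}

The operators in Wu's work \cite{W} have a factor $F(\Delta A)$ together with quotients $\Delta B_k$ in which $B_k'$ is unbounded. This is why \eqref{operator} contains both kinds of factors. The operators proposed in \cite{P} are
\begin{equation}\label{wave}
p.v.\int_\R F\left(\frac{A(x+t)-A(x)}t\right)b(x+\gamma t)f(x+t)\frac{dt}t .
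\end{equation}

\begin{corollary}
Let $\gamma\in\{-2,-1,-\frac12,\frac13,\frac12,\frac23,\frac32,2,3\}$, let $A$ be real with $\|A'\|_\infty\le1$, and let $F\in C^2(\R)$. The truncations of \eqref{wave} map $L^{p_1}\times L^{p_2}$ to $L^r$ uniformly when $2<p_1,p_2\le\infty$ and $\frac1r=\frac1{p_1}+\frac1{p_2}>\frac12$. For $F(z)=z^m$ the bound is independent of $m$.
\end{corollary}

\begin{proof}
These $\gamma$ are the numbers $(k-i)/(j-i)$ with $i,j,k\in\{0,1,2,3\}$ distinct. In \eqref{sparse} take $f_j=f$ and $f_k=b$, let $f_i$ be the dual function, and let the fourth function be $1$. The substitution $(x,t)\mapsto(x+it,(j-i)t)$ produces the form of \eqref{wave}, up to sign. The resulting change in the truncation is removed by a dilation. Now argue as in Section \ref{discrete}.
\end{proof}

Other values of $\gamma$ would require the analogue of Theorem \ref{local} for the points $x$, $x+t$, $x+\gamma t$, and we do not treat them.

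The method of rotations gives trilinear versions of the layer potentials on Lipschitz graphs in any dimension.

\begin{corollary}
Let $A:\R^D\to\R$ satisfy $\|\nabla A\|_\infty\le1$. Let $\Theta\in L^1(S^{D-1})$ and $F\in C^2(\R)$, with one of them even and the other odd. Then the truncations of
$$p.v.\int_{\R^D}\frac{\Theta(t/|t|)}{|t|^D}\,F\left(\frac{A(x+3t)-A(x)}{3|t|}\right)\prod_{j=1}^3f_j(x+jt)\,dt$$
map $L^{p_1}\times L^{p_2}\times L^{p_3}$ to $L^r$ uniformly when $2<p_j\le\infty$, $\frac1r=\sum_j\frac1{p_j}$ and $1\le r<2$.
\end{corollary}

\begin{proof}
By the parity assumption, the operator is half the integral over $\theta\in S^{D-1}$ of $\Theta(\theta)$ times the operator \eqref{model} acting along the lines with direction $\theta$. Apply Theorem \ref{main} on each line, H\"older's inequality in the transversal variables, and Minkowski's inequality in $\theta$.
\end{proof}

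\end{document}
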